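\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[The Dirichlet-to-Neumann map and boundary regularity]{Optimal high-frequency approximation of the interior Dirichlet-to-Neumann map and the regularity of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Dirichlet-to-Neumann map at complex frequency $\lambda$ with $\sqrt{-\Delta_{\partial X}-\lambda^2}$ on a Lipschitz domain $X$ in a Riemannian manifold. For $0<\alpha\le1$ we prove that the relative error is $\cO(|\Im\lambda|^{-\alpha})$, uniformly in $\Re\lambda$, if and only if the boundary is of class $C^{1,\alpha}$. The error still tends to zero when the normal is Dini continuous. For smooth boundaries we find the best constant in terms of the curvature. As an application we locate transmission eigenvalues in non-smooth domains.
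\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $X$ be a relatively compact domain in a smooth Riemannian manifold $M$ of dimension $d\ge2$, with a non-empty Lipschitz boundary $\Gamma$ and unit inner normal $\nu$. For $\lambda\in{\bf C}\setminus{\bf R}$ and $f\in H^1(\Gamma)$ the problem
\begin{equation}\label{bvp}
\left\{\begin{array}{lll}
(\Delta_X+\lambda^2)u=0&\mbox{in}&X,\\
u=f&\mbox{on}&\Gamma,
\end{array}\right.
\end{equation}
has a unique solution $u\in H^1(X)$, and $\cN(\lambda)f=\partial_\nu u|_\Gamma$ defines the Dirichlet-to-Neumann (DN) map $\cN(\lambda):H^1(\Gamma)\to L^2(\Gamma)$. Let $-\Delta_\Gamma\ge0$ be the self-adjoint operator associated with the form $\int_\Gamma|\nabla f|^2$, and put
$$p(\sigma)=\sqrt{\sigma-\lambda^2},\qquad \Re p<0.$$
Vodev \cite[Theorem 1.1]{V2} proved that if $\Gamma$ is $C^\infty$, then for $0<\epsilon<1$ and small $\delta>0$,
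\begin{equation}\label{vodev}
\|\cN(\lambda)-p(-\Delta_\Gamma)\|_{L^2(\Gamma)\to L^2(\Gamma)}\le\delta|\lambda|
\end{equation}
when $C_\delta\le|\Im\lambda|\le(\Re\lambda)^{1-\epsilon}$ and $\Re\lambda\ge C_{\epsilon,\delta}$. We determine the rate of this approximation, remove the upper restriction on $|\Im\lambda|$, and find exactly how much smoothness each rate requires. Set $h=|\lambda|^{-1}$, $\|f\|_{H^1_h}^2=\|f\|_{L^2}^2+\|h\nabla f\|_{L^2}^2$, and define the relative error
$$\varrho(\lambda)=\|h\cN(\lambda)-hp(-\Delta_\Gamma)\|_{H^1_h(\Gamma)\to L^2(\Gamma)}.$$
Our main result is the following

\begin{Theorem}\label{T1}
Let $\Gamma$ be Lipschitz and let $0<\alpha\le1$. There is a constant $C$ such that
\begin{equation}\label{main}
\varrho(\lambda)\le C|\Im\lambda|^{-\alpha}\quad\mbox{for all }\lambda\mbox{ with }|\Im\lambda|\ge1
\end{equation}
if and only if $\Gamma$ is of class $C^{1,\alpha}$.
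\end{Theorem}

The exponent remains optimal in the smaller regions considered in \cite{V2}, and for a plane polygon $\varrho(\lambda)$ does not tend to zero at all (see the end of Section 6).

The sufficiency in Theorem \ref{T1} is a special case of the next statement. Let $\omega$ be an increasing concave function with $\omega(0)=0$. We say that $\Gamma$ is of class $C^{1,\omega}$ if it is locally the graph of a function whose gradient has modulus of continuity $\cO(\omega)$.

\begin{Theorem}\label{T2}
Suppose that $\Gamma$ is of class $C^{1,\omega}$ and that $\omega_*(r):=\int_0^r\omega(t)\,dt/t$ is finite. Then
\begin{equation}\label{dini}
\varrho(\lambda)\le C\omega_*\left(|\Im\lambda|^{-1}\right)\quad\mbox{for }|\Im\lambda|\ge1.
\end{equation}
\end{Theorem}

At the endpoint $\alpha=1$ the estimate holds in the stronger norm used in (\ref{vodev}), and we can identify the constant.

\begin{Theorem}\label{T3}
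If $\Gamma$ is of class $C^{1,1}$, then for all non-real $\lambda$,
\begin{equation}\label{c11}
\|\cN(\lambda)-p(-\Delta_\Gamma)\|_{L^2(\Gamma)\to L^2(\Gamma)}\le C\frac{|\lambda|}{|\Im\lambda|}.
\end{equation}
If $\Gamma$ is smooth and $\kappa$ is the maximum of the absolute values of its principal curvatures, then
\begin{equation}\label{sharp}
\|\cN(\lambda)-p(-\Delta_\Gamma)\|_{L^2(\Gamma)\to L^2(\Gamma)}\le\frac{|\lambda|}{|\Im\lambda|}\left(\kappa+\frac{C}{|\Im\lambda|}\right)+C.
\end{equation}
For a Euclidean ball, $\kappa$ cannot be replaced by a smaller number.
\end{Theorem}

Thus (\ref{vodev}) holds with $C_\delta=(\kappa+o(1))/\delta$ as $\delta\to0$, which is best possible for balls. By Theorem \ref{T1}, the bound (\ref{c11}) characterizes $C^{1,1}$ boundaries among Lipschitz ones. We do not know whether $\varrho(\lambda)\to0$ as $|\Im\lambda|\to\infty$, uniformly in $\Re\lambda$, for every $C^1$ boundary.

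For balls, (\ref{vodev}) is due to Petkov and Vodev \cite{PV}. For general smooth boundaries a parametrix of the DN map was built in \cite{V1} for $|\Im\lambda|\ge|\lambda|^{1/2+\epsilon}$ and in \cite{V3} for $|\Im\lambda|\ge|\lambda|^{1/3+\epsilon}$. In the latter region, \cite[Theorem 1.2]{V3} already gives an error of the size (\ref{c11}), for a second-microlocal quantization of the symbol of $p(-\Delta_\Gamma)$. These constructions require a smooth boundary.

We use instead Rellich identities, which compare the \emph{squares} of the two operators. At $\lambda=0$ this idea goes back to H\"ormander \cite{H}; see also \cite{PS}. Girouard, Karpukhin, Levitin and Polterovich \cite{GKLP} used it to compare the eigenvalues of the two operators on $C^{1,1}$ domains, uniformly for $\lambda^2\le0$, and showed that this uniform comparison fails for polygons. When $\lambda^2\le0$ both operators are self-adjoint and have a sign. Near the real axis neither is true, and the difficulty is to extract the correct square root. We do this by testing the identity on an extremal vector of the error. For rough boundaries we also need a different multiplier for each pair of dyadic distances to the glancing set, and a Carleman-type inequality which excludes the wrong branch of the root.

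\section{Applications to the transmission eigenvalues}

Let $\Omega\subset{\bf R}^d$ be a bounded domain with boundary $\Gamma$, and let $c_j,n_j$, $j=1,2$, be positive constants. We call $\lambda$ a transmission eigenvalue if there is a non-zero pair $(u_1,u_2)\in H^1(\Omega)^2$ with
$$\left\{\begin{array}{lll}
(c_j\Delta+\lambda^2n_j)u_j=0,\quad j=1,2,&\mbox{in}&\Omega,\\
u_1=u_2,\quad c_1\partial_\nu u_1=c_2\partial_\nu u_2&\mbox{on}&\Gamma.
\end{array}\right.$$
In Section 7 we deduce from Theorem \ref{T2} the following

\begin{Theorem}\label{T4}
Let $\Gamma$ be as in Theorem \ref{T2}. Every transmission eigenvalue with $|\Im\lambda|\ge1$ satisfies
\begin{align}
|\Re\lambda|&\le C|\lambda|\,\omega_*\left(|\Im\lambda|^{-1}\right)&&\mbox{if}\quad(c_1-c_2)(c_1n_1-c_2n_2)<0,\label{neg}\\
|\Im\lambda|&\le C|\lambda|\,\omega_*\left(|\Im\lambda|^{-1}\right)&&\mbox{if}\quad(c_1-c_2)(c_1n_1-c_2n_2)>0.\label{pos}
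\end{align}
\end{Theorem}

In the case (\ref{neg}), the eigenvalues outside any conic neighbourhood of the imaginary axis therefore lie in a horizontal strip. For smooth domains and variable coefficients, the strip was obtained in \cite{V2}, together with a logarithmic region in the case (\ref{pos}) when $n_1/c_1\ne n_2/c_2$ on $\Gamma$. The point of Theorem \ref{T4} is the low regularity of $\Gamma$.

\section{A priori estimates on Lipschitz domains}

We may assume that $M$ is closed and isometrically embedded in some ${\bf R}^N$, so that tangent vectors are vectors of ${\bf R}^N$. Choose $s=\pm i\lambda$ with $\gamma:=\Re s=|\Im\lambda|$, and put
$$A=-\Delta_\Gamma,\quad \Lambda=-\cN(\lambda),\quad P=(A+s^2)^{1/2}=-p(A),\quad E=\Lambda-P.$$
We write $(f,g)=\int_\Gamma fg$ and $\langle f,g\rangle=(f,\bar g)$. The symbol $\|\cdot\|$ denotes an $L^2$ norm or the corresponding operator norm, and the dot product is bilinear. The operators $\Lambda$, $P$, $E$ are symmetric for the bilinear pairing $(\cdot,\cdot)$.

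Let $J=(A+|s|^2)^{1/2}$, and let $\cH^t$ be the Hilbert scale with norms $\|f\|_t=\|J^tf\|$. Then $\varrho=\|E\|_{\cH^1\to\cH^0}$. By symmetry, duality and interpolation,
\begin{equation}\label{weak}
\varrho':=\|E\|_{\cH^{1/2}\to\cH^{-1/2}}\le\varrho.
\end{equation}

For the solution $u$ of (\ref{bvp}) set $\cE(f)=\|\nabla u\|^2+|s|^2\|u\|^2$. Green's formula gives
\begin{equation}\label{green}
\langle\Lambda f,f\rangle=\|\nabla u\|^2+s^2\|u\|^2,\qquad \Re\bar s\langle\Lambda f,f\rangle=\gamma\cE(f).
\end{equation}
Applying the identity $\zeta=(|\zeta|^2+\zeta^2)/(2\Re\zeta)$ to the eigenvalues of $P$, we also get
\begin{equation}\label{accr}
\Re(\bar sP)\ge\frac\gamma2\left(|P|+J^2|P|^{-1}\right)\ge\gamma J.
\end{equation}

We use the following classical facts (see \cite[Theorem 4.24]{M}, \cite{MT} and \cite[Section 3]{GKLP}). If $u\in H^1(X)$ and $\Delta_Xu\in L^2(X)$, then $u|_\Gamma\in H^1(\Gamma)$ if and only if $\partial_\nu u\in L^2(\Gamma)$. For two such functions $u,v$ and a real Lipschitz vector field $Z$, the Rellich identity holds; that is, the divergence theorem applies to $(Zu)\nabla v+(Zv)\nabla u-(\nabla u\cdot\nabla v)Z$.

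On $\Gamma$ write $Z=a\nu+W$ with $W$ tangential, and put $S_Z(\xi,\xi')=\nabla_\xi Z\cdot\xi'+\nabla_{\xi'}Z\cdot\xi$. If $u,v$ solve (\ref{bvp}) with data $f,g\in H^1(\Gamma)$, the identity reads
\begin{multline}\label{R}
\int_\Gamma\left[a(\Lambda f\,\Lambda g-\nabla f\cdot\nabla g-s^2fg)-Wf\,\Lambda g-Wg\,\Lambda f\right]\\
=\int_X\left[(\dv Z)(\nabla u\cdot\nabla v+s^2uv)-S_Z(\nabla u,\nabla v)\right].
\end{multline}
Its right-hand side is $\cO(\|\nabla Z\|_\infty)\cE(f)^{1/2}\cE(g)^{1/2}$. For the pair $u,\bar u$, with $\cL=|\nabla u|^2+\Re(s^2)|u|^2$, we obtain instead
\begin{multline}\label{RR}
\int_\Gamma\left[a\left(|\Lambda f|^2-|\nabla f|^2-\Re(s^2)|f|^2\right)-2\Re(W\bar f\,\Lambda f)\right]\\
=\int_X\left[\cL\dv Z-S_Z(\nabla u,\nabla\bar u)+2\Im(s^2)\Im(uZ\bar u)\right].
\end{multline}

\begin{lemma}\label{apriori}
The operators $\Lambda:\cH^t\to\cH^{t-1}$ and $(\Lambda+s)^{-1}:\cH^{t-1}\to\cH^t$ are bounded uniformly for $\gamma\ge1$ and $0\le t\le1$. In particular, $\varrho\lesssim1$.
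\end{lemma}

\begin{proof}
Fix a smooth $Z$ with $a\ge c>0$. By (\ref{green}), the right-hand side of (\ref{RR}) is $\cO(\gamma\cE(f))=\cO(|s|\|\Lambda f\|\|f\|)$. Hence
$$\|\Lambda f\|\lesssim\|f\|_1\lesssim\|\Lambda f\|+|s|\|f\|.$$
By (\ref{green}) again, $|s|\|f\|\le\|(\Lambda+s)f\|$, so $\|f\|_1\lesssim\|(\Lambda+s)f\|$. The operator $\Lambda+s:\cH^1\to\cH^0$ is onto by the Lax--Milgram lemma and the regularity result above. This proves the case $t=1$. The other cases follow by duality and interpolation.
\end{proof}

Being weakly holomorphic and locally bounded, $\Lambda:H^1(\Gamma)\to L^2(\Gamma)$ is holomorphic in $\Re s>1$. Thus $\varrho$ is continuous there.

We shall also use Takagi's theorem in the following form. If $T$ is compact on $L^2(\Gamma)$ and symmetric for $(\cdot,\cdot)$, there is a unit vector $x$ with
\begin{equation}\label{takagi}
Tx=\|T\|\bar x.
\end{equation}
Indeed, $x\mapsto\overline{Tx}$ is compact and self-adjoint for $\Re\langle\cdot,\cdot\rangle$, and multiplying an eigenvector by $i$ changes the sign of the eigenvalue.

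\section{Proof of Theorem \ref{T2}}

Put $\varepsilon=\omega_*(1/\gamma)$ and $\omega_t=\omega(t/\gamma)$ for $0<t\le1$. By Lemma \ref{apriori} we may assume that $\gamma$ is large, so that $\varepsilon$ is small. By complex conjugation we may assume $\Im s\ge0$. Since $\omega$ is increasing and concave,
\begin{equation}\label{om}
\omega_t\le\varepsilon,\qquad\omega_t\log(1/t)\le\varepsilon,\qquad\sum_{m\ge0}\omega_{2^{-m/2}}\lesssim\varepsilon.
\end{equation}
We multiply the metric by $|\lambda|^2$. This changes neither $\varrho$ nor the constants in Lemma \ref{apriori}. Until the last paragraph of this section we thus have
$$|s|=1,\qquad\Re s=\theta:=|\Im\lambda|/|\lambda|,$$
and (\ref{green}), (\ref{accr}) hold with $\theta$ in place of $\gamma$. Set
$$b(f)=\Re\bar s\langle\Lambda f,f\rangle=\theta\cE(f)\lesssim\|f\|_{1/2}^2.$$

For each $0<t\le1$ there is a smooth vector field $Z_t$ on $M$ such that
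\begin{equation}\label{Z}
|Z_t|=1,\ \ |Z_t-\nu|\lesssim\omega_t\ \mbox{ on }\Gamma;\qquad|Z_t|\lesssim1,\ \ |\nabla Z_t|\lesssim\theta\omega_t/t\ \mbox{ on }M.
\end{equation}
To construct it, work in the original metric. Extend $\nu$ to ${\bf R}^N$ with modulus of continuity $\cO(\omega)$, mollify at scale $t/\gamma$, and project onto $TM$. Then multiply by a fixed smooth function of the squared length, chosen to normalize all vectors of length at least $1/2$. Rescaling gives (\ref{Z}).

For this field $|W|\lesssim\omega_t$ and $|1-a|\lesssim\omega_t^2$. By (\ref{R}), the operator $D=\Lambda^2-P^2:\cH^1\to\cH^{-1}$ therefore has, for every $t$, a decomposition $D=B_t+R_t$ with
\begin{equation}\label{dec}
\begin{split}
|(B_tf,g)|&\lesssim\omega_t\left(\|\Lambda f\|\|g\|_1+\|f\|_1\|\Lambda g\|\right)+\omega_t^2\|f\|_1\|g\|_1,\\
|(R_tf,g)|&\lesssim t^{-1}\omega_t\,b(f)^{1/2}b(g)^{1/2}.
\end{split}
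\end{equation}
We first reduce the problem to the norm (\ref{weak}).

\begin{lemma}\label{up}
We have $\varrho\lesssim\varepsilon+\varrho'$. Moreover, for $r\ge1$,
\begin{equation}\label{tail}
\|{\bf 1}_{J\ge r}Ef\|\lesssim(\varepsilon+r^{-1/2}\varrho)\|f\|_{3/2}.
\end{equation}
If $s$ is real, then $\varrho\lesssim\varepsilon$.
\end{lemma}

\begin{proof}
Since $D=\Lambda E+EP$,
$$E=(\Lambda+s)^{-1}B_t+(\Lambda+s)^{-1}\left(R_t+E(s-P)\right).$$
By Lemma \ref{apriori} and (\ref{dec}), the first term is $\cO(\omega_t):\cH^1\to\cH^0$ and the second is $\cO(\omega_t/t+\varrho'):\cH^{3/2}\to\cH^{1/2}$. The choice $t=1$ gives (\ref{tail}).

Let $Q_j={\bf 1}_{2^j\le J<2^{j+1}}$. For $m\ge0$ the choice $t=2^{-m/2}$ gives
$$\|Q_{k+m}EQ_k\|\lesssim2^k\left(\omega_{2^{-m/2}}+2^{-m/2}\varrho'\right).$$
Also $\|Q_{k-m}EQ_k\|\lesssim2^{k-m/2}\varrho'$ by the definition of $\varrho'$. Schur's test and (\ref{om}) yield $\varrho\lesssim\varepsilon+\varrho'$.

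If $s$ is real, then $P=J$, and $\Lambda$ is positive and self-adjoint with domain $\cH^1$. By (\ref{dec}), $(1-C\varepsilon)P^2\le\Lambda^2\le(1+C\varepsilon)P^2$ as forms. The square root is operator monotone, so $\varrho'\lesssim\varepsilon$.
\end{proof}

The relation (\ref{dec}) does not distinguish $P$ from $-P$ in the elliptic region. The next lemma does. It is a Carleman estimate with a linear weight, in the spirit of Agmon and Nirenberg \cite{AN}.

\begin{lemma}\label{carl}
There is $c>0$ with the following property. Suppose that $0<\delta\le1$, $\varepsilon\le c\delta$ and $\theta\le c\delta^2$. If $f$ is real, $\|f\|_1\le2$ and $b(f)\le\delta$, then
\begin{equation}\label{lower}
-\delta\Re(\Lambda f,f)\lesssim F:=\delta^2+\|\Im\Lambda f\|^2+\varepsilon\|\Lambda f\|.
\end{equation}
\end{lemma}

\begin{proof}
We may suppose that $\Re(\Lambda f,f)\le0$. Put
$$L=\log(\delta^2/\theta),\quad Y=L/\delta,\quad t=e^{-L/2},\quad Z=Z_t,\quad\beta=\|\nabla Z\|_\infty,\quad\eta=\omega_t+\beta Y.$$
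Then $\beta\lesssim\delta^2e^{-L/2}\omega_t$, and $\omega_tL\le2\varepsilon$ by (\ref{om}). Hence
\begin{equation}\label{small}
\eta Y+\beta Y^2/\delta+\theta Y^2\lesssim\varepsilon/\delta+L^2e^{-L},
\end{equation}
which is as small as we wish if $c$ is small.

The field $Z$ points strictly inwards along $\Gamma$, so a trajectory starting on $\Gamma$ stays in $X$ and never returns to $\Gamma$. The flow time $y$ is therefore a $C^1$ function on a collar $\{0\le y\le Y\}$, and $Zy=1$. On $\Gamma$ we have $\nabla y=\nu/a=Z+\cO(\omega_t)$. Both $dy$ and $Z$ are invariant under the flow, whose differential differs from parallel transport by $\cO(\beta Y)$. Consequently $|\nabla y-Z|\lesssim\eta$ on the collar, and the Jacobian of the flow is comparable to $1$. All interior integrals below are taken over the collar.

For $0\le y\le Y$ let
$$\chi(y)=\delta^{1/2}(e^{-\delta y}-e^{-L}),\qquad\phi(y)=\int_y^Y\chi^2,$$
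and extend both functions by zero. We have $\phi\le\chi^2/(2\delta)$, $\chi(0)^2\sim\delta$, and $\chi'=-\delta\chi-q$ with $q=\delta^{3/2}e^{-L}$. Since $\|u\|^2\le b(f)/\theta$, we have $q\|u\|\le\delta$.

Put $v=\chi u$ and $G=\|Zv\|$. As $v$ vanishes at $y=Y$, Poincar\'e's inequality along the trajectories gives $\|v\|\lesssim YG$. Moreover,
\begin{equation}\label{Zu}
\chi Zu=Zv+\delta v+qu,\qquad\|\chi Zu\|\lesssim\delta(YG+1).
\end{equation}
Testing the equation with $\chi^2\bar u$ gives
\begin{equation}\label{wg}
\int\chi^2\cL=\chi(0)^2\Re(\Lambda f,f)-2\Re\int\chi\chi'\bar u\,\nabla y\cdot\nabla u.
\end{equation}
It follows that $\|\chi\nabla u\|\lesssim\|v\|+q\|u\|\lesssim YG+\delta$.

Let $T$ be the left-hand side of (\ref{RR}) for the field $Z$. Since $f$ is real,
$$T=2\|\Im\Lambda f\|^2+\Re(Df,f)+\cO(\varepsilon\|\Lambda f\|+\varepsilon^2)=\cO(F),$$
where we estimated $D$ by (\ref{dec}) with the parameter equal to $1$. Now apply (\ref{RR}) to the field $\phi Z$:
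\begin{multline*}
\phi(0)T=\int\chi^2\left(2\Re(Z\bar u\,\nabla y\cdot\nabla u)-\cL\right)\\
+\cO(\beta/\delta)\left(\|\chi\nabla u\|^2+\|v\|^2\right)+\cO(\theta/\delta)\|v\|\|\chi Zu\|.
\end{multline*}
Substituting (\ref{wg}), we get
\begin{multline}\label{id}
2\Re\int Z\bar v\,\chi\nabla y\cdot\nabla u=\chi(0)^2\Re(\Lambda f,f)\\
+\cO\left(F+\beta\delta^{-1}(YG+\delta)^2+\theta YG(YG+1)\right).
\end{multline}
By (\ref{Zu}), $\chi\nabla y\cdot\nabla u=Zv+\delta v+qu+\cO(\eta)\chi|\nabla u|$. Integration by parts gives $\delta\int Z|v|^2=\cO(\delta^2+\delta\beta Y^2G^2)$. Thus the left-hand side of (\ref{id}) equals
$$2G^2+\cO\left(\delta^2+\delta\beta Y^2G^2+\delta G+\eta G(YG+\delta)\right).$$
By (\ref{small}) and the inequality $\theta Y\le\delta$, all the error terms together are at most $G^2+CF$. Hence $0\le G^2\le\chi(0)^2\Re(\Lambda f,f)+CF$, which proves (\ref{lower}).
\end{proof}

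\begin{prop}\label{gap}
For every sufficiently large constant $K$, the inequalities $K^3\varepsilon<\varrho\le K^{-2}$ cannot both hold.
\end{prop}

\begin{proof}
Suppose that they hold. All implicit constants below are independent of $K$. Put
$$\tau=K\varrho,\quad\mu_j=2^j\tau,\quad J_j=\max(1,\mu_j),\quad\Pi_0={\bf 1}_{|P|<\tau},\quad\Pi_j={\bf 1}_{\mu_{j-1}\le|P|<\mu_j}\ \ (j\ge1).$$
These projections have finite rank and commute with complex conjugation. The range of $\Pi_0$ plays the role of the glancing region. We have $J\sim J_j$ on the range of $\Pi_j$, and $J\le2$ on that of $\Pi_0$. Also $\tau J_j\le\mu_j$, and $J_j/\mu_j$ is non-increasing. In particular,
$$\|\Lambda\Pi_j\|\lesssim\mu_j+\varrho J_j\lesssim\mu_j.$$

We first show that most of the error sits in the glancing region. Let $j=k+m$ with $m\ge0$, and take $t=2^{-m/2}$ in (\ref{dec}). We obtain
\begin{equation}\label{Djk}
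\|\Pi_jD\Pi_k\|\lesssim\omega_t\left(\mu_kJ_j+\mu_jJ_k+\tau J_jJ_k+2^{m/2}\sqrt{\mu_j\mu_k}\right)\lesssim\omega_t\mu_jJ_k.
\end{equation}
We have $PE+EP=D-E^2$, and $\|\Pi_jE^2\Pi_k\|\lesssim\varrho^2J_jJ_k$ by symmetry. The spectrum of $P$ lies in the first quadrant, so $\Re(\zeta P)\ge|P|/\sqrt2$ for $\zeta=e^{-i\pi/4}$. The formula
$$\Pi_jE\Pi_k=\zeta\int_0^\infty e^{-r\zeta P}\,\Pi_j(D-E^2)\Pi_k\,e^{-r\zeta P}dr$$
then gives
\begin{equation}\label{Ejk}
\|\Pi_jE\Pi_k\|\lesssim J_k\left(\omega_{2^{-m/2}}+\varrho^2J_j/\mu_j\right)\quad\mbox{if }j\ge1.
\end{equation}
After division by $\sqrt{J_jJ_k}$, the right-hand side is at most $\omega_{2^{-m/2}}+2^{-m/2}\varrho/K$. The blocks with $j<k$ are the transposes of these. Writing $\varrho_0=\|\Pi_0E\Pi_0\|$, we get from Schur's test $\varrho'\lesssim\varrho_0+\varepsilon+\varrho/K$. For large $K$, Lemma \ref{up} now implies
\begin{equation}\label{r0}
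\varrho\lesssim\varrho_0.
\end{equation}
Next sum (\ref{Ejk}) with $k=0$ over those $j\ge1$ for which $\mu_j\le K^2$, and use (\ref{tail}) with $r=K^2/2$ for the remaining ones. This yields
\begin{equation}\label{off}
\|(1-\Pi_0)E\Pi_0\|\lesssim\varepsilon+\varrho^2(\tau^{-1}+\log K)+\varrho/K\lesssim\varrho/K.
\end{equation}

We now estimate $\varrho_0$. By (\ref{takagi}) there is a unit vector $x=\Pi_0x$ with $\Pi_0Ex=\varrho_0\bar x$. Then
$$(Dx,x)=(Ex,(\Lambda+P)x)=\varrho_0\langle(\Lambda+P)x,x\rangle+((1-\Pi_0)Ex,(1-\Pi_0)Ex).$$
By (\ref{Djk}), $|(Dx,x)|\lesssim\varepsilon\tau\le\varrho^2/K^2$. Together with (\ref{r0}) and (\ref{off}) this gives
\begin{equation}\label{sum}
|\langle(\Lambda+P)x,x\rangle|\lesssim\varrho/K^2.
\end{equation}
Write $x=x_1+ix_2$ with $x_1,x_2$ real. For $T=\Lambda$ and $T=P$, symmetry gives $\langle Tx,x\rangle=(Tx_1,x_1)+(Tx_2,x_2)$. The forms $\Im T$ and $\Re(\bar sT)$ are non-negative, so (\ref{sum}) implies
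\begin{equation}\label{parts}
0\le\Im(Tx_l,x_l)\lesssim\varrho/K^2,\qquad0\le\Re\bar s(Tx_l,x_l)\lesssim\varrho/K^2,\qquad l=1,2.
\end{equation}
By (\ref{accr}), $\Re\bar s\langle Px,x\rangle\ge\theta/(2\tau)$. Hence $\theta\lesssim\varrho^2/K$. The operator $\Pi_0(\Im\Lambda)\Pi_0$ is non-negative with norm $\cO(\tau)$, so (\ref{off}) and (\ref{parts}) give
$$\|\Im\Lambda x_l\|^2\lesssim\tau\Im(\Lambda x_l,x_l)+\varrho^2/K^2\lesssim\varrho^2/K.$$
Also $\varepsilon\|\Lambda x_l\|\lesssim\varrho^2/K^2$.

For large $K$, Lemma \ref{carl} therefore applies to $x_1$ and $x_2$ with $\delta=K^{-1/4}\varrho$. It gives $\Re(\Lambda x_l,x_l)\ge-C\delta$. Since $\Re(Px_l,x_l)\ge0$, and the sum of these four real numbers is $\cO(\delta)$ by (\ref{sum}), each of them is $\cO(\delta)$. By (\ref{parts}) and the Cauchy--Schwarz inequality, $\Im(Tx_1,x_2)=\cO(\delta)$ for $T=\Lambda,P$. Finally,
$$\varrho_0=\Re(Ex,x)=\Re(Ex_1,x_1)-\Re(Ex_2,x_2)-2\Im(Ex_1,x_2)\lesssim K^{-1/4}\varrho.$$
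This contradicts (\ref{r0}) when $K$ is large.
\end{proof}

We return to the original metric. Fix $K$ so large that Proposition \ref{gap} holds and that $\varrho\le K^3\varepsilon$ for real $s$, which is possible by Lemma \ref{up}. We may assume $K^3\varepsilon<K^{-2}$. On the half-line $\Re s=\gamma$, $\Im s\ge0$, the number $\varepsilon$ is constant, while $\varrho$ is continuous and omits the interval $(K^3\varepsilon,K^{-2}]$. Hence $\varrho\le K^3\varepsilon$ on the whole half-line. This proves Theorem \ref{T2}.\qed

\section{Proof of Theorem \ref{T3}}

When $\Gamma$ is $C^{1,1}$ there is a Lipschitz field $Z$ equal to $\nu$ on $\Gamma$. For all $s$ with $\Re s>0$, (\ref{R}) gives
\begin{equation}\label{exact}
|(\Lambda f,\Lambda g)-(Pf,Pg)|\le C_0\cE(f)^{1/2}\cE(g)^{1/2}.
\end{equation}

Let us first check that $E$ is bounded on $L^2(\Gamma)$. For $s=1$, (\ref{exact}) and (\ref{green}) give the form inequalities $P^2\le(\Lambda+C_0/2)^2$ and $(\Lambda-C_0/2)^2\le(P+C_0/2)^2$. Hence $\|E\|\le C_0$ by operator monotonicity. For general $s$, the operator $P(s)-P(1)$ is bounded, and
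$$((\Lambda(s)-\Lambda(1))f,g)=(s^2-1)\int_Xuv,$$
where $u$ and $v$ are the solutions corresponding to $(f,s)$ and $(g,1)$. By duality with the $H^2$ regularity of the Dirichlet problem, $\|u\|\le C_s\|f\|$ and $\|v\|\le C\|g\|$. So $E$ is bounded.

Let $V$ be a real function with $\|V\|_\infty\le\gamma/4$, and put $F=E+V$. We may assume $F\ne0$. For $t>0$ let $w=1+tJ$. The operator $w^{-1/2}Fw^{-1/2}$ is compact and symmetric, and its norm $q$ tends to $\|F\|$ as $t\to0$. By (\ref{takagi}) there is $f\ne0$ with $Ff=qw\bar f$; in particular $f\in H^1(\Gamma)$. Then
\begin{equation}\label{qz}
((\Lambda+V)f,(\Lambda+V)f)-(Pf,Pf)=(Ff,(2P+F)f)=qz,
\end{equation}
where
$$z=\langle\Lambda f,f\rangle+\langle(P+V)f,f\rangle+t\langle(2P+F)f,Jf\rangle.$$
We have $\Re(\bar sP)\ge\gamma J$, $\Re P\ge\gamma$, and $\Re P\ge c_sJ$ for some $c_s>0$. Thus the last term in $z$, and also its product with $\bar s$, have real part at least $-C_st\|f\|^2$. For fixed $s$ and small $t$, taking the real parts of $\bar sz$ and of $z$ gives
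\begin{equation}\label{z}
|z|\ge\frac\gamma{|s|}\cE(f)+\frac\gamma2\|f\|^2,\qquad|z|\ge\Re\langle\Lambda f,f\rangle.
\end{equation}
With $V=0$, (\ref{exact})--(\ref{z}) yield $q\le C_0|s|/\gamma$. Letting $t\to0$ proves (\ref{c11}).

Now let $\Gamma$ be smooth. In proving (\ref{sharp}) we may assume, by (\ref{c11}), that $\gamma$ is large. Let $r$ be the distance to $\Gamma$. Take a smooth field $Z$ equal to $\nabla r$ near $\Gamma$, and let $V=-\frac12\dv Z$. By Green's formula,
$$\int_X(\dv Z)(\nabla u\cdot\nabla u+s^2u^2)=-2(\Lambda f,Vf)+2\int_Xu\nabla V\cdot\nabla u.$$
Hence (\ref{R}) and (\ref{qz}) give
$$qz=(Vf,Vf)+2\int_Xu\nabla V\cdot\nabla u-\int_XS_Z(\nabla u,\nabla u).$$
Here $|S_Z(\nabla u,\nabla u)|\le2(\kappa+Cr)|\nabla u|^2$. Testing the equation with $\bar sr\bar u$ and taking the real part, we find $\gamma\int_Xr|\nabla u|^2\le\cE(f)/2$. By (\ref{green}), $2\|\nabla u\|^2\le\cE(f)+\Re\langle\Lambda f,f\rangle$. Therefore
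$$q|z|\le(\kappa+C/\gamma)\cE(f)+\kappa\Re\langle\Lambda f,f\rangle+C\|f\|^2.$$
By (\ref{z}), $q\le(\kappa+C/\gamma)|s|/\gamma+C$, and (\ref{sharp}) follows.

Finally, let $X$ be the unit ball of ${\bf R}^d$, so that $\kappa=1$, and let $f$ be a normalized real spherical harmonic of degree $l$. Let $\varphi$ be the first normalized Dirichlet eigenfunction with angular part $f$, and let $k^2$ be its eigenvalue. The number $k$ is the first positive zero of the Bessel function of order $l+d/2-1$, so $k=l+\cO(l^{1/3})$. Rellich's identity with $Z=x$ gives $\partial_\nu\varphi=\pm\sqrt2kf$. Fix $\gamma>0$ and take $\lambda=k+i\gamma$. As $l\to\infty$,
$$\|\Lambda f\|\ge2k\gamma\|u\|^2\ge2k\gamma\left|\int_Xu\varphi\right|^2=\frac{4k^3\gamma}{|k^2-\lambda^2|^2}=(1+o(1))\frac{|\lambda|}\gamma,$$
whereas $\|Pf\|=|l(l+d-2)-\lambda^2|^{1/2}=\cO(|\lambda|^{2/3})$. Since $\gamma$ can be arbitrarily large, the constant $\kappa$ in (\ref{sharp}) cannot be lowered.\qed

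\section{Proof of Theorem \ref{T1}}

If $\Gamma$ is $C^{1,\alpha}$, then (\ref{main}) is Theorem \ref{T2} with $\omega(t)=t^\alpha$. Conversely, suppose that $\Gamma$ is Lipschitz and that (\ref{main}) holds. Put $n=d-1$ and introduce the ${\bf C}^N$-valued form
$$\mathcal B_s(f,g)=\int_\Gamma\left[\nu\,(Pf\,Pg-\nabla f\cdot\nabla g-s^2fg)-\nabla f\,Pg-\nabla g\,Pf\right].$$
Apply (\ref{R}) to the projections onto $TM$ of the constant vector fields of ${\bf R}^N$, and replace $\Lambda$ by $P$. Since $\cE(f)\lesssim\gamma^{-1}\|f\|_1^2$, we obtain
\begin{equation}\label{B}
|\mathcal B_s(f,g)|\lesssim\gamma^{-\alpha}\|f\|_1\|g\|_1,\qquad\gamma=\Re s\ge1.
\end{equation}
We first localize this estimate.

\begin{lemma}\label{loc}
If $s\ge2$ is real and the supports of $f$ and $g$ are at distance $\ell$ in ${\bf R}^N$, then
$$|\mathcal B_s(f,g)|\lesssim s^{-\alpha}e^{-s\ell/16}\|f\|_1\|g\|_1.$$
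\end{lemma}

\begin{proof}
We may assume $\ell>0$. Conjugation by an exponential weight shows that $(A+k^2)^{-1}$, $k>0$, has norm at most $2k^{-2}e^{-k\ell/2}$ between sets at distance $\ell$. For real $s$, the formula $P=\frac2\pi\int_0^\infty(1-t^2(A+s^2+t^2)^{-1})\,dt$ then gives
\begin{equation}\label{decay}
\|Pf\|_{L^2(\{{\rm dist}(\cdot,\,{\rm supp}f)\ge\ell\})}\lesssim\ell^{-1}e^{-s\ell/4}\|f\|.
\end{equation}
Hence, for fixed $f$ and $g$, $\mathcal B_s(f,g)=\cO(se^{-s\ell/8})$ as $s\to+\infty$.

Now fix $s\ge2$, and take the norms $\|\cdot\|_1$ at this value of $s$. The function $\Phi(z)=s^2z^{-2}\mathcal B_z(f,g)$ is holomorphic in $\Re z\ge s/2$. By (\ref{B}) it is bounded there by $m:=Cs^{-\alpha}\|f\|_1\|g\|_1$. The function $e^{(z-s/2)\ell/8}\Phi(z)$ is of exponential type, is bounded on the real half-line, and is bounded by $m$ on $\Re z=s/2$. By the Phragm\'en--Lindel\"of principle, applied first in the two quadrants and then in the half-plane, it is bounded by $m$. Take $z=s$.
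\end{proof}

\begin{lemma}\label{LP}
For $\varphi\in C_0^\infty(0,\infty)$ and $s\ge2$ we have $\|\varphi(A/s^2)\nu\|_{L^\infty}\le C_\varphi s^{-\alpha}$.
\end{lemma}

\begin{proof}
Take a partition of unity $\{\chi_k\}$ on $\Gamma$, subordinate to balls of radius $1/s$ with bounded overlap, such that $|\nabla\chi_k|\lesssim s$. Then $\|\chi_k\|_1\lesssim s^{1-n/2}$, and Lemma \ref{loc} gives
\begin{equation}\label{B1}
|\mathcal B_s(f,1)|+|\mathcal B_{2s}(f,1)|\lesssim s^{1-\alpha-n/2}\sum_k\|\chi_kf\|_1.
\end{equation}
Since $P1=s$, we have $s^{-1}\mathcal B_s(f,1)=\int_\Gamma\nu(P-s)f-\int_\Gamma\nabla f$. The last integral does not depend on $s$. Therefore
\begin{equation}\label{diff}
s^{-1}\mathcal B_s(f,1)-(2s)^{-1}\mathcal B_{2s}(f,1)=s\int_\Gamma\nu\,\psi(A/s^2)f,
\end{equation}
where $\psi(\sigma)=\sqrt{\sigma+1}-\sqrt{\sigma+4}+1$ is positive for $\sigma>0$.

On each component of $\Gamma$ the measure is doubling and the Poincar\'e inequality holds, so the heat kernel of $A$ satisfies Gaussian bounds. Consequently, for $\varphi_1\in C_0^\infty(0,\infty)$ the kernel of $\varphi_1(A/s^2)$ is $\cO(s^n(1+s|x-y|)^{-m})$ for every $m$; see \cite[Section 3]{CKP}.

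Fix $x\in\Gamma$ and let $f(y)$ be the kernel of $(\varphi/\psi)(A/s^2)$ at $(x,y)$. Both $f$ and $s^{-2}Af$ obey the bound just stated. By Caccioppoli's inequality, $\sum_k\|\chi_kf\|_1\lesssim s^{1+n/2}$. For this $f$ the right-hand side of (\ref{diff}) is $s(\varphi(A/s^2)\nu)(x)$, so the lemma follows from (\ref{B1}).
\end{proof}

Using a dyadic partition of unity, write $\nu=\sum_{j\ge0}\nu_j$, where $\nu_j=\varphi(4^{-j}A)\nu$ for $j\ge1$ and $\nu_0$ is a finite sum of eigenfunctions. By Lemma \ref{LP},
$$\|\nu_j\|_{L^\infty}+4^{-j}\|A\nu_j\|_{L^\infty}\lesssim2^{-j\alpha}.$$
The De Giorgi--Nash estimate \cite[Theorem 8.24]{GT}, on balls of radius $\sim2^{-j}$, gives $\|\nu_j\|_{C^\beta}\lesssim2^{j(\beta-\alpha)}$ for some $0<\beta<\alpha$. Thus $\nu\in C^\beta$ and $\Gamma$ is $C^{1,\beta}$. In graph coordinates the coefficients of $A$ are now $C^\beta$, and the Schauder estimate \cite[Section 8.11]{GT} gives
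\begin{equation}\label{sch}
\|\partial\nu_j\|_{L^\infty}+2^{-j\beta}[\partial\nu_j]_{C^\beta}\lesssim2^{j(1-\alpha)}.
\end{equation}
If $\alpha<1$, it follows that
$$|\nu(x)-\nu(y)|\lesssim\sum_j2^{-j\alpha}\min(1,2^j|x-y|)\lesssim|x-y|^\alpha,$$
which proves the theorem in this case.

Let now $\alpha=1$. By what we have just proved, $\Gamma$ is $C^{1,3/4}$, so (\ref{sch}) holds with $\beta=3/4$. For large real $s$ put $\nu^s=\sum_{2^j\le s}\nu_j$. Then $\nu-\nu^s=\cO(1/s)$ and $[\partial\nu^s]_{C^{3/4}}\lesssim s^{3/4}$. It suffices to bound $d\nu^s(x_0)$ uniformly in $s$ and $x_0\in\Gamma$, since $\nu$ is then Lipschitz.

Split ${\bf R}^N=T_{x_0}\Gamma\oplus{\bf R}\nu(x_0)\oplus(T_{x_0}M)^\perp$. Use the first component $x'\in{\bf R}^n$ of $x-x_0$ as a coordinate on $\Gamma$, and let $\eta(x')$ be the second component. Uniformly in $x_0$, the metric of $\Gamma$ is Euclidean up to $\cO(|x'|^{3/2})$, and
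$$\nu=(-\partial\eta,1,0)+\cO(|x'|).$$
On the other hand, $\nu=\nu(x_0)+d\nu^s(x_0)x'+\cO(1/s)$ for $|x'|\lesssim1/s$. Hence the last two components of $d\nu^s(x_0)$ are $\cO(1)$, and its first component, an $n\times n$ matrix $S$, satisfies
\begin{equation}\label{S}
\partial\eta(x')=-Sx'+\cO(1/s),\qquad|x'|\lesssim1/s.
\end{equation}
Integrating (\ref{S}) around circles of radius $1/s$ shows that the antisymmetric part of $S$ is $\cO(1)$. We may therefore replace $S$ by its symmetric part, keeping (\ref{S}).

Fix a real $f_0\in C_0^\infty({\bf R}^n)$ and put $g_0=Sx'\cdot\partial f_0$. Let $f=s^{n/2-1}f_0(sx')$ and $g=s^{n/2-1}g_0(sx')$. Then $\|f\|_1\lesssim1$, so $\nu(x_0)\cdot\mathcal B_s(f,f)=\cO(1/s)$ by (\ref{B}). We have
$$\int_\Gamma\left((Pf)^2-|\nabla f|^2-s^2f^2\right)=0,\qquad\nu(x_0)\cdot\nu(x)=1+\cO(|x-x_0|^{3/2}).$$
By (\ref{decay}), the term containing $\nu$ thus contributes $\cO(s^{-3/2})$. By (\ref{S}), $\nu(x_0)\cdot\nabla f=\nabla\eta\cdot\nabla f=-g+\cO(1/s)$ in $L^2(\Gamma)$. We conclude that
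\begin{equation}\label{fg}
s(Pf,g)=\cO(1).
\end{equation}

For real $f$, the number $(Pf,f)$ is the minimum of
$$\int_0^\infty\left(\|\partial_yU\|^2+\|\nabla U\|^2+s^2\|U\|^2\right)dy$$
over functions on $\Gamma\times(0,\infty)$ with $U|_{y=0}=f$. The same holds with ${\bf R}^n$ in place of $\Gamma$. Cutting $U$ off at distance $s^{-1/2}$ from $x_0$ increases this integral by a factor of at most $1+o(1)$, and within that distance the metric is Euclidean up to $o(1)$. Comparing the two minima and polarizing, we get, uniformly in $x_0$ as $s\to\infty$,
$$s(Pf,g)=I(S,f_0)+o(1)|S|,\qquad I(S,f_0)=\int_{{\bf R}^n}g_0\,(1-\Delta)^{1/2}f_0.$$
With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, Plancherel's formula and integration by parts give
$$I(S,f_0)=\frac1{2(2\pi)^n}\int\left(\frac{S\xi\cdot\xi}{\langle\xi\rangle}-\langle\xi\rangle\,{\rm tr}\,S\right)|\hat f_0(\xi)|^2d\xi.$$
If this vanishes for all real $f_0$, the even function in parentheses vanishes identically. Then ${\rm tr}\,S=0$, by taking $\xi=0$, and hence $S=0$. So there are finitely many functions $f_0$ such that $|S|\lesssim\sum|I(S,f_0)|$ for all symmetric $S$. Now (\ref{fg}) yields $|S|\lesssim1+o(1)|S|$. Thus $S=\cO(1)$, and Theorem \ref{T1} is proved.\qed

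\medskip
\noindent{\bf Remark.} Suppose that (\ref{main}) is known only for $C\le|\Im\lambda|\le(\Re\lambda)^{1-\epsilon}$. The function $E(s)(A^{1/2}+s)^{-1}$ is bounded and holomorphic in $\Re s>1$, and its norm is comparable to $\varrho$. It is $\cO(|s|^{-\alpha(1-\epsilon)})$ on the curves $\Re s=|\Im s|^{1-\epsilon}$, hence also between them by the Phragm\'en--Lindel\"of principle. So $\Gamma$ is $C^{1,\alpha(1-\epsilon)}$. The exponent in Theorem \ref{T1} therefore cannot be improved in the regions of \cite{V2}, where $\epsilon$ is arbitrary.

If we assume only that $\varrho(\lambda)\to0$ as $|\Im\lambda|\to\infty$, the proofs of Lemmas \ref{loc} and \ref{LP} give $\|\varphi(A/s^2)\nu\|_{L^\infty}\to0$. This fails for a plane polygon, where $\nu$ is a non-constant step function of arc length.

\section{Proof of Theorem \ref{T4}}

Let $\lambda$ be a transmission eigenvalue with $|\Im\lambda|\ge1$. We may assume that $|\Im\lambda|$ is large, since otherwise the estimates hold trivially. Put $\lambda_j=(n_j/c_j)^{1/2}\lambda$ and $p_j(\sigma)=\sqrt{\sigma-\lambda_j^2}$, $\Re p_j<0$. The common trace $f\in H^{1/2}(\Gamma)$ of $u_1$ and $u_2$ is non-zero, and $c_1\cN(\lambda_1)f=c_2\cN(\lambda_2)f$. By Theorem \ref{T2}, (\ref{weak}) and the concavity of $\omega$,
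\begin{equation}\label{te}
\|\tau(A)f\|_{-1/2}\lesssim\omega_*\left(|\Im\lambda|^{-1}\right)\|f\|_{1/2},
\end{equation}
where
$$\tau=c_1p_1-c_2p_2=(c_1^2-c_2^2)\frac{\sigma-k\lambda^2}{c_1p_1+c_2p_2},\qquad k=\frac{c_1n_1-c_2n_2}{c_1^2-c_2^2}.$$
The denominator $c_1p_1+c_2p_2$ is $\cO((\sigma+|\lambda|^2)^{1/2})$. For $\sigma\ge0$ and $\zeta\ne0$ we have
$$|\sigma-\zeta^2|\gtrsim\frac{|\Im\zeta|}{|\zeta|}(\sigma+|\zeta|^2).$$
Taking $\zeta^2=k\lambda^2$, we get from (\ref{te}) and the spectral theorem that $|\Im\zeta|/|\zeta|\lesssim\omega_*(|\Im\lambda|^{-1})$. This is (\ref{neg}) when $k<0$ and (\ref{pos}) when $k>0$.\qed

\end{document}
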